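\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\kk}{\mathds{k}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Sk}{\mathcal{S}_{\omega}(\mathbf{\Sigma})}
\newcommand{\LL}{\mathcal{L}_{\omega}}
\newcommand{\SP}{\Sigma_{\mathcal{P}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RL}{\mathbb{RL}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Finite presentations for stated skein algebras by reduction modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
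We give a short proof of Korinman's finite presentations of stated skein algebras, and of the resulting Poincar\'e--Birkhoff--Witt bases, over an arbitrary commutative ring. The relations rewrite every word in terms of standard monomials, and these monomials are independent because they stay independent at $\omega=1$ in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Presentations of stated skein algebras}}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and let $\mathcal P\subset\Sigma$ be a finite set meeting every boundary component. We call $\mathbf\Sigma=(\Sigma,\mathcal P)$ a \emph{connected open punctured surface} and put $\SP=\Sigma\setminus\mathcal P$. The components of $\partial\SP$ are the \emph{boundary arcs}. Given a commutative ring $\kk$ and a unit $\omega\in\kk$, L\^e \cite{Le} defined the \emph{stated skein algebra} $\Sk$, which is spanned by tangles in $\SP\times(0,1)$ with a sign at each end.

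Let $\Pi$ be the fundamental groupoid of $\SP$ with one base point on each boundary arc. Consider a presentation $\PP=(\GG,\RL)$ of $\Pi$ whose generators are disjoint arcs. Each arc can be stated in four ways, which gives a finite set $\mathcal A^{\GG}\subset\Sk$. Korinman found three families of relations among these elements (Definition \ref{def_relations} below) and proved the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{Ko}}]\label{theorem1}
For every connected open punctured surface $\mathbf\Sigma$, every pair $(\kk,\omega)$ and every finite presentation $\PP$ of $\Pi$, the set $\mathcal A^{\GG}$ generates $\Sk$. The $q$-determinant, arcs exchange and trivial loops relations form a complete set of relations among these generators.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ko}}]\label{theorem2}
If $\RL=\emptyset$, the standard monomials \eqref{eq_standard} form a Poincar\'e--Birkhoff--Witt basis of $\Sk$, and this inhomogeneous quadratic algebra is Koszul.
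\end{theorem}

The purpose of this note is to prove both theorems in a simpler way.

The main point in Theorem \ref{theorem1} is that no relation is missing, and two methods are known for this. Korinman compares the standard monomials with L\^e's basis of simple diagrams, through an intermediate basis and two triangularity arguments. The other method constructs an inverse map at the quantum level. For surfaces with one boundary arc and generic parameter, Faitg \cite{Fa} and Baseilhac--Faitg--Roche \cite{BFR} do so by extending the Reshetikhin--Turaev functor. L\^e and Sikora \cite[Section 7]{LS} treat all surfaces with boundary, even for $\SL_n$, by their theorem on saturated systems of arcs (see also \cite[Section 6]{LY}). That theorem rests on the splitting homomorphism, on the identification of the algebra of the bigon with the Hopf algebra $\mathcal O_q[\SL_n]$, and on gluing over triangles, as developed in \cite{CL}.

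We use none of these constructions. Both sides of Theorem \ref{theorem1} come from the ring $\mathbb Z[\omega^{\pm1}]$ by extension of scalars. Over that ring the skein algebra is a free module, so a family is independent as soon as it is independent modulo one maximal ideal. We take the ideal $(2,\omega-1)$. There all signs disappear, a tangle can be evaluated on an $\SL_2$ representation of $\Pi$ without choosing a spin structure, and the standard monomials become the usual basis of functions on $\SL_2^{\GG}$. The rest of the proof is short as well. One matrix identity replaces the ten cases of exchange relations in \cite{Ko}, and one table straightens the words in an arc of any type.

The only result of skein theory that we quote is the freeness of $\Sk$, which is part of the basis theorem also used in \cite{Ko}. We never use the form of that basis.

Passing to the classical limit is an old idea. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} used it over $\mathbb C[[\hbar]]$ to compare skein algebras with lattice gauge theory. Azad, Chen, Dreyer, Horowitz and Moon \cite{ACDHM} combined spanning monomials, freeness and the specialization $q^{1/2}=1$ to present Roger--Yang algebras of punctured spheres. Evaluating skeins on representations goes back to Bullock \cite{Bu}, and was extended to stated skeins in \cite{KQ,CL,Wa}. Matrices of arcs which multiply under concatenation appear in \cite{Ko,Fa,Wa}. Our contribution is to observe that the classical limit modulo $2$ suffices for the full theorem over every ring, and to treat the relations uniformly.

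\section{Generators and relations}

\subsection{Stated skein algebras and height exchange}

Put $A=\omega^{-2}$ and $q=A^2$. Matrices of size $2$ are indexed by $(+,-)$, and matrices of size $4$ by $(++,+-,-+,--)$. Let
\[
C=\begin{pmatrix}0&\omega\\-\omega^5&0\end{pmatrix},\qquad\text{so that}\qquad C^{-1}=-A^3C .
\]
Read as a column with four entries, $C$ equals $\omega v$, where $v={}^t(0,1,-q^{-1},0)$.

We orient each boundary arc so that the surface lies on its left. We write $p<p'$ if $p$ comes before $p'$ on the same boundary arc. A \emph{stated tangle} is a compact framed $1$-manifold properly embedded in $\SP\times(0,1)$, with a sign (its \emph{state}) at each end. At the ends the framing is vertical, and ends on the same boundary arc have distinct heights. Suppose that two ends on one boundary arc are consecutive in height, with $p$ above $p'$. They form a \emph{positive pair} if $p'<p$, and a \emph{negative pair} if $p<p'$.

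\begin{convention}
States are always listed by decreasing height. States which are not displayed are kept fixed.
\end{convention}

The module $\Sk$ is spanned by the isotopy classes of stated tangles, subject to the following local relations.
\begin{itemize}
\item[(S1)] A crossing equals $A$ times its $A$-smoothing plus $A^{-1}$ times its other smoothing.
\item[(S2)] A trivial loop equals $-A^2-A^{-2}$.
\item[(S3)] A trivial arc whose ends form a positive pair with states $i,j$ equals $C_{ij}$.
\item[(S4)] If $T_{ij}$ has a positive pair with states $i,j$, and $T^{\cup}$ is obtained by joining these two strands near the boundary, then $T^\cup=\sum_{i,j}(C^{-1})_{ij}T_{ij}$.
\end{itemize}
(The value $C_{-+}$ in (S3) is usually omitted, since it follows from the other relations.) The product $xy$ places $x$ above $y$. By (S1) and (S2), a full twist of the framing multiplies a tangle by $-A^{\pm3}$.

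\begin{theorem}[L\^e {\cite[Theorem 2.11]{Le}}]\label{theorem_free}
The $\kk$-module $\Sk$ is free.
\end{theorem}

Let $\tau$ be the flip matrix, $\tau_{ij,kl}=\delta_{il}\delta_{jk}$, and define two mutually inverse matrices by
\begin{equation}\label{eq_R}
(\RR^{\pm1})_{ij,kl}=A^{\pm1}\delta_{ik}\delta_{jl}+A^{\mp1}C_{ij}(C^{-1})_{kl}.
\end{equation}
Thus $\RR=A(\one-v\,{}^tv)$. For distinct points $p,p'$ of $\partial\SP$, set
\[
\RR_{p,p'}=\begin{cases}\RR&\text{if }p'<p,\\ \RR^{-1}&\text{if }p<p',\\ \tau&\text{if $p$ and $p'$ lie on different boundary arcs.}\end{cases}
\]
These matrices are symmetric, and $\RR_{p',p}=\RR_{p,p'}^{-1}$.

A diagram without crossings, together with a total order on the heights of its ends, determines a vertically framed tangle. The next lemma is due to L\^e \cite{Le}; we include its proof.

\begin{lemma}[Height exchange]\label{lemma_height}
Let $D$ be such a diagram, in which the end $p$ is immediately above the end $p'$. Let $D'$ be the same diagram with these two heights exchanged. Then
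\[
D_{ij}=\sum_{k,l}(\RR_{p,p'})_{ij,kl}\,D'_{kl}.
\]
In particular, a trivial arc whose ends form a negative pair with states $i,j$ equals $(C^{-1})_{ij}$.
\end{lemma}

\begin{proof}
If $p$ and $p'$ lie on different boundary arcs, then $D_{ij}$ is isotopic to $D'_{ji}$. If $p<p'$, slide $p$ past $p'$. Near the boundary no other strand lies at these heights, so this is an isotopy. It makes the pair positive and creates one crossing between the two strands. Now (S1) and (S3) give $D_{ij}=A^{-1}D'_{ij}+AC_{ij}D'^{\cup}$, and (S4) turns this into the formula. If $p'<p$, exchange the roles of $D$ and $D'$. The last claim follows from $\RR^{-1}v=-A^3v$.
\end{proof}

\subsection{The fundamental groupoid and the generators}

A \emph{path} is an immersion $\gamma:[0,1]\to\SP$ which meets the boundary only at its source $s\gamma$ and its target $t\gamma$, and does so transversally. Sliding its ends to the base points gives a morphism of $\Pi$. The \emph{ascending lift} of $\gamma$ is the vertically framed tangle which projects to $\gamma$ and whose height increases along $\gamma$. Let $M(\gamma)_{ij}\in\Sk$ be this tangle with state $i$ at $t\gamma$ and state $j$ at $s\gamma$, and put
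\[
U(\gamma)=C^{-1}M(\gamma).
\]
We write $X\doteq Y$ if $X=(-A^3)^nY$ for some $n\in\mathbb Z$.

\begin{lemma}\label{lemma_holonomy}
\begin{enumerate}
\item Up to $\doteq$, the matrix $U(\gamma)$ depends only on the class of $\gamma$ in $\Pi$. If this class is an identity, then $U(\gamma)\doteq\one$.
\item If $t\alpha<s\beta$, and $\beta\alpha$ is the path obtained by joining $\alpha$ to $\beta$ near the boundary, then $U(\beta)U(\alpha)=U(\beta\alpha)$.
\end{enumerate}
Hence $U(\beta)U(\alpha)\doteq U(\beta\alpha)$ for all composable morphisms of $\Pi$.
\end{lemma}

\begin{proof}
The graph of any map $[0,1]\to\SP$ is embedded. So a homotopy of paths gives an isotopy of their ascending lifts as unframed tangles, and the two framings differ by full twists. An identity is represented by a trivial arc, for which $M=C^{\pm1}\doteq C$. This proves (1). For (2), place the lift of $\beta$ above the lift of $\alpha$. The ends $s\beta$ and $t\alpha$ form a positive pair, and (S4) reads $M(\beta)C^{-1}M(\alpha)=M(\beta\alpha)$.
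\end{proof}

\begin{definition}
A \emph{finite presentation} $\PP=(\GG,\RL)$ of $\Pi$ consists of a finite set $\GG$ of pairwise disjoint embedded paths, called \emph{arcs}, and a finite set $\RL$ of closed words in $\GG^{\pm1}$, such that $\Pi$ is the quotient of the free groupoid on $\GG$ by $\RL$. We let $\mathcal A^\GG$ be the family of entries of the matrices $M(\alpha)$, $\alpha\in\GG$.
\end{definition}

In \cite{Ko}, an arc with both ends on one boundary arc comes with an arbitrary height order. We orient it from its lower end to its upper end, which only renames its four generators. By Lemma \ref{lemma_height}, the opposite orientation gives
\begin{equation}\label{eq_inverse}
M(\alpha^{-1})_{ij}=\sum_{k,l}(\RR_{s\alpha,t\alpha})_{ij,kl}\,M(\alpha)_{kl}.
\end{equation}

\begin{proposition}\label{prop_generators}
The family $\mathcal A^\GG$ generates $\Sk$.
\end{proposition}

\begin{proof}
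By (S1), diagrams without crossings span $\Sk$. By Lemma \ref{lemma_height}, each of them is a linear combination of diagrams whose components lie at separate levels, that is, of products of connected diagrams. A closed curve can be pulled to the boundary and cut open by (S4). So $\Sk$ is generated by stated embedded arcs, and each of these is an entry of some $M(\gamma)$. Write the class of $\gamma$ as a word in $\GG^{\pm1}$, and apply Lemma \ref{lemma_holonomy} and \eqref{eq_inverse}.
\end{proof}

\subsection{The three families of relations}

For disjoint arcs $\alpha$ and $\beta$, define a matrix of size $4$ by
\begin{equation}\label{eq_W}
W(\alpha,\beta)_{ij,kl}=\sum_{m,n}(\RR_{t\beta,s\alpha})_{jk,mn}\,M(\alpha)_{im}M(\beta)_{nl}.
\end{equation}
By Lemma \ref{lemma_height}, this entry is the diagram $\alpha\cup\beta$ whose ends, from top to bottom, are $t\alpha,t\beta,s\alpha,s\beta$, with states $i,j,k,l$.

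We say that an arc $\alpha$ has \emph{type} $0$, $+$ or $-$ according to whether $\RR_{t\alpha,s\alpha}$ is $\tau$, $\RR$ or $\RR^{-1}$. When a single arc is under discussion, we write $M(\alpha)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\begin{definition}\label{def_relations}
\begin{enumerate}
\item The \emph{arcs exchange relations} for $\alpha,\beta\in\GG$ are
\begin{equation}\label{eq_exchange}
W(\alpha,\beta)=\RR_{t\alpha,t\beta}\,W(\beta,\alpha)\,\RR_{s\alpha,s\beta}.
\end{equation}
If the two generators coincide, $\beta$ stands for a parallel copy on the right of $\alpha$. Then $M(\beta)=M(\alpha)$, $s\alpha<s\beta$ and $t\beta<t\alpha$.
\item The \emph{$q$-determinant relation} for $\alpha\in\GG$ is
\[
ad-q^{-1}bc=1\ \ (\text{type }0),\qquad A^{-1}da-A^3cb=1\ \ (\text{type }+),\qquad A\,ad-A^{-3}bc=1\ \ (\text{type }-).
\]
\item For $R=\beta_k\cdots\beta_1\in\RL$, Lemma \ref{lemma_holonomy} gives a framing number $n(R)\in\mathbb Z$ such that
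\begin{equation}\label{eq_loops}
U(\beta_k)\cdots U(\beta_1)=(-A^3)^{n(R)}\one .
\end{equation}
These are the \emph{trivial loops relations}. Inverse letters are expanded by \eqref{eq_inverse}.
\end{enumerate}
Let $\LL(\PP)$ be the $\kk$-algebra generated by symbols $M(\alpha)_{ij}$, $\alpha\in\GG$, subject to these relations.
\end{definition}

In \cite{Ko} the words of $\RL$ are required to be \emph{simple}: the $\beta_i$, joined by segments of boundary arcs, form the oriented boundary of an embedded disc. In that case $t\beta_i<s\beta_{i+1}$ for $i<k$. By Lemma \ref{lemma_holonomy}(2), the left side of \eqref{eq_loops} is then $U(\gamma)$ for a trivial arc with $t\gamma<s\gamma$, so it equals $C^{-2}=-A^3\one$. Thus $n(R)=1$, and \eqref{eq_loops} is Korinman's relation $CM(\beta_k)C^{-1}\cdots C^{-1}M(\beta_1)=\one$. We shall not need simplicity. The other two families are matched with those of \cite{Ko} in Section \ref{sec_comparison}.

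Let us make the relations for one arc $\alpha$ explicit. We have
\[
\RR_{t\alpha,s\alpha}=\begin{pmatrix}u&0&0&0\\0&\nu&u^{-1}&0\\0&u^{-1}&\mu&0\\0&0&0&u\end{pmatrix},
\qquad
(u,\mu,\nu)=\begin{cases}(1,\,0,\,0)&\text{in type }0,\\(A,\,A-A^{-3},\,0)&\text{in type }+,\\(A^{-1},\,0,\,A^{-1}-A^3)&\text{in type }-.\end{cases}
\]
For the parallel copy $\beta$, both $W(\alpha,\beta)$ and $W(\beta,\alpha)$ are therefore equal to
\begin{equation}\label{eq_Wone}
W=\begin{pmatrix}
u\,a^2&u\,ab&u^{-1}ba+\nu\,ac&u^{-1}b^2+\nu\,ad\\
u^{-1}ac+\mu\,ba&u^{-1}ad+\mu\,b^2&u\,bc&u\,bd\\
u\,ca&u\,cb&u^{-1}da+\nu\,c^2&u^{-1}db+\nu\,cd\\
u^{-1}c^2+\mu\,da&u^{-1}cd+\mu\,db&u\,dc&u\,d^2
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lemma_onearc}
The exchange relation of $\alpha$ with itself and its $q$-determinant relation are together equivalent to
\begin{equation}\label{eq_onearc}
Wv=v\qquad\text{and}\qquad{}^tv\,W={}^tv.
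\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{eq_exchange} reads $W=\RR W\RR^{-1}$, that is, $(Wv)\,{}^tv=v\,({}^tv\,W)$. Since $v_{+-}=1$, this means that $Wv=\lambda v$ and ${}^tv\,W=\lambda\,{}^tv$ for some element $\lambda$ of the algebra. The two middle entries of $Wv$ give
\[
\lambda=u^{-1}ad+\mu\,b^2-q^{-1}u\,bc=u^{-1}da+\nu\,c^2-qu\,cb .
\]
By the first expression in types $0$ and $-$, and by the second in type $+$, the $q$-determinant relation says that $\lambda=1$.
\end{proof}

\begin{proposition}\label{prop_Psi}
The relations of Definition \ref{def_relations} hold in $\Sk$. They therefore define a surjective morphism $\Psi:\LL(\PP)\to\Sk$.
\end{proposition}

\begin{proof}
We have already proved \eqref{eq_loops}. To obtain \eqref{eq_exchange}, apply Lemma \ref{lemma_height} to the two upper ends and to the two lower ends of the diagram $W(\alpha,\beta)$. If $\beta$ is the parallel copy of $\alpha$, the two upper ends form a positive pair. Joining them leaves a trivial arc whose ends $s\alpha,s\beta$ form a negative pair. So (S4) gives $\sum_{i,j}(C^{-1})_{ij}W_{ij,kl}=(C^{-1})_{kl}$. This says that ${}^tv\,W={}^tv$, so $\lambda=1$. Surjectivity is Proposition \ref{prop_generators}.
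\end{proof}

\section{Proof of Theorems \ref{theorem1} and \ref{theorem2}}

It remains to show that $\Psi$ is injective. Step 1 reduces the problem to the case $\RL=\emptyset$. In that case, Step 2 shows that the standard monomials span $\LL(\PP)$, and Step 3 shows that their images are independent.

\subsection{Step 1: Removing redundant generators}

\begin{lemma}\label{lemma_minimal}
A minimal generating subset $\GG'\subset\GG$ generates $\Pi$ freely.
\end{lemma}

\begin{proof}
Cut $\SP$ along the arcs of $\GG'$, and suppose that some piece $F$ is a compact disc. Some arc has $F$ on exactly one side, for otherwise $F$ would close up to a compact component of the connected non-compact surface $\SP$. Reading around $\partial F$ expresses this arc in terms of the others, which contradicts minimality.

Let $N$ be a regular neighbourhood of the union of $\partial\SP$ and the arcs of $\GG'$. Its fundamental groupoid, with the same base points, is free on $\GG'$. The frontier of $N$ consists of lines and circles. No circle bounds a disc on either side: outside $N$ by the previous paragraph, and inside $N$ because every component of $N$ contains a boundary arc. So every frontier component is $\pi_1$-injective on both sides, and $N$ is $\pi_1$-injective in $\SP$ by van Kampen's theorem.
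\end{proof}

Assume that Theorem \ref{theorem1} holds for presentations without relations, and let $\PP$ be arbitrary. Put $\PP'=(\GG',\emptyset)$. The composite $\LL(\PP')\to\LL(\PP)\to\Sk$ is an isomorphism, so it is enough to show that the first map is onto.

For $\alpha\in\GG$ we have
\[
U(\alpha)U(\alpha^{-1})\doteq\one\doteq U(\alpha^{-1})U(\alpha)\qquad\text{in }\LL(\PP).
\]
Indeed, the formulas \eqref{eq_inverse} and \eqref{eq_onearc} depend only on the type of $\alpha$. Each type is realized by the free generator of a bigon or of a once-punctured monogon. There these identities hold by Lemma \ref{lemma_holonomy}, so by our assumption they are consequences of \eqref{eq_onearc}.

Hence $U$ defines a functor from the free groupoid on $\GG$ to the group $\mathrm{GL}_2(\LL(\PP))/\langle-A^3\rangle$. By \eqref{eq_loops} it factors through $\Pi$. Every $\beta\in\GG$ is equal in $\Pi$ to a word in $\GG'^{\pm1}$, so $U(\beta)$ is a scalar multiple of a product of matrices $U(\alpha^{\pm1})$ with $\alpha\in\GG'$. The first map is therefore onto.

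\begin{convention}
From now on $\RL=\emptyset$ and $\GG=\{\alpha_1,\dots,\alpha_r\}$.
\end{convention}

\subsection{Step 2: The standard monomials span}

A \emph{standard monomial} is a word
\begin{equation}\label{eq_standard}
m_1m_2\cdots m_r,\qquad\text{where $m_e$ is $a^ib^jd^k$ or $a^ic^jd^k$ in the entries of $M(\alpha_e)$, with $i,j,k\ge0$.}
\end{equation}

\begin{lemma}\label{lemma_span}
The standard monomials span $\LL(\PP)$.
\end{lemma}

\begin{proof}
Order the letters first by the index of their arc, and then by $a\prec b\prec c\prec d$. Order the words by length, and then lexicographically. This is a well-ordering compatible with concatenation. A word which is not standard contains two adjacent letters of one of the following kinds, and it suffices to rewrite each such pair in terms of smaller words.

The first kind is $M(\alpha_f)_{ij}M(\alpha_e)_{kl}$ with $f>e$. Since $\RR_{t\alpha_e,s\alpha_f}$ is invertible, \eqref{eq_W} expresses this product linearly in the entries of $W(\alpha_f,\alpha_e)$. By \eqref{eq_exchange}, it is a linear combination of products of a letter of $\alpha_e$ followed by a letter of $\alpha_f$, and these are smaller.

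The second kind is one of $ba$, $ca$, $da$, $cb$, $db$, $dc$, $bc$ for a single arc. Substituting \eqref{eq_Wone} in \eqref{eq_onearc} gives
\begin{equation}\label{eq_table}
\begin{aligned}
ba&=qu^2\,ab-u\nu\,ac,&\qquad ca&=qu^{-2}\,ac+qu^{-1}\mu\,ba,\\
db&=qu^2\,bd-u\nu\,cd,& dc&=qu^{-2}\,cd+qu^{-1}\mu\,db,\\
da&=qu^2\,cb-u\nu\,c^2+u,& bc=cb&=qu^{-2}\,ad+qu^{-1}\mu\,b^2-qu^{-1}.
\end{aligned}
\end{equation}
In each rule, every word on the right is smaller than the word on the left.
\end{proof}

\subsection{Step 3: Independence by reduction modulo two}

Let $\Lambda=\mathbb Z[\omega^{\pm1}]$, and consider the commutative ring
\[
K=\bigotimes_{\alpha\in\GG}\mathbb F_2[a,b,c,d]/(bc+ad+1).
\]
Let $X_\alpha\in\SL_2(K)$ be the matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of the factor indexed by $\alpha$. Each factor is a free $\mathbb F_2[a,d]$-module on $1$ and the powers $b^j,c^j$ with $j\geq1$. So the monomials \eqref{eq_standard} form an $\mathbb F_2$-basis of $K$.

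\begin{lemma}\label{lemma_mod2}
For $\kk=\Lambda$, there is a ring morphism $\phi:\Sk\to K$ with $\phi(\omega)=1$ and $\phi(M(\alpha))=X_\alpha$ for all $\alpha\in\GG$.
\end{lemma}

\begin{proof}
At $\omega=1$ and modulo $2$, both $C$ and $C^{-1}$ become $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\SL_2(K)$. Since $\Pi$ is free on $\GG$, there is a functor $\rho:\Pi\to\SL_2(K)$ with $\rho(\alpha)=JX_\alpha$. For a stated tangle $T$, let $\phi(T)$ be the product over its components $\gamma$ of
\[
\tr\rho(\gamma)\ \text{ if $\gamma$ is closed},\qquad
\bigl(J\rho(\gamma)\bigr)_{ij}\ \text{ if $\gamma$ has state $i$ at $t\gamma$ and state $j$ at $s\gamma$.}
\]
In characteristic $2$, every $g\in\SL_2(K)$ satisfies $\tr g^{-1}=\tr g$ and $Jg^{-1}={}^t(Jg)$. So $\phi(T)$ does not depend on how the components are oriented. It is invariant under isotopy and multiplicative under stacking, and $\phi(M(\alpha))=J\rho(\alpha)=X_\alpha$.

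We check the skein relations. Each takes place in a ball or a half-ball $B$. Join $B$ to a base point, along the boundary arc if $B$ is a half-ball, and cut the tangles where they enter $B$. Each piece $\gamma$ which is not closed now defines a morphism of $\Pi$. Give it the matrix $J\rho(\gamma)$, with one index at each end. Since
\[
J\rho(\beta)\cdot J\cdot J\rho(\alpha)=J\rho(\beta\alpha)\qquad\text{and}\qquad\tr\bigl(J\cdot J\rho(\gamma)\bigr)=\tr\rho(\gamma),
\]
we can compute $\phi$ by contracting these matrices, with one copy of $J$ at each cut point. The pieces outside $B$ are the same in all terms of the relation, and the strands inside $B$ carry the matrix $J$. So (S1)--(S4) reduce respectively to
\[
J_{ik}J_{jl}=J_{ij}J_{kl}+J_{il}J_{jk},\qquad\tr\one=0,\qquad J=C,\qquad J=JC^{-1}J .
\]
The last three are clear. In the first, if exactly two of $i,j,k,l$ are $+$, then exactly two of the three products equal $1$. Otherwise all three vanish.
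\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Suppose first that $\kk=\Lambda$, and let $\mathfrak m=(2,\omega-1)$, so that $\Lambda/\mathfrak m=\mathbb F_2$. Take $n$ distinct standard monomials, and write their images under $\Psi$ in a basis of $\Sk$, which exists by Theorem \ref{theorem_free}. This gives a finite matrix over $\Lambda$ with $n$ rows.

The morphism $\phi$ factors through $\Sk/\mathfrak m\Sk$, and it sends our $n$ elements to independent elements of $K$. So the matrix has rank $n$ modulo $\mathfrak m$. One of its minors of size $n$ is then non-zero modulo $\mathfrak m$, hence non-zero in the domain $\Lambda$. The $n$ elements are therefore independent over $\Lambda$.

By Lemma \ref{lemma_span} and Proposition \ref{prop_Psi}, $\Psi$ is an isomorphism and the standard monomials form a basis. For any other pair $(\kk,\omega)$, both $\LL(\PP)$ and $\Sk$ are obtained from their versions over $\Lambda$ by applying $\otimes_\Lambda\kk$, because they are defined by generators and relations with coefficients in $\Lambda$. So both conclusions hold over $\kk$. Step 1 now gives the theorem for every $\PP$.
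\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
We have just shown that the standard monomials form a basis. Koszulness of an inhomogeneous quadratic algebra means two things here. First, the graded algebra for the filtration by word length is the quadratic algebra $Q$ obtained by deleting the constant terms of the rewriting rules. Second, $\mathrm{Tor}^Q_i(\kk,\kk)$ is concentrated in weight $i$ for every $i$.

The rules of Step 2 do not increase length, so the standard monomials also form a basis of the graded algebra. They span $Q$, which maps onto the graded algebra, and so the two coincide. The standard monomials are exactly the words whose subwords of length two are all standard, and every other word of length two is a combination of smaller ones. In other words, they form a PBW basis of $Q$. Over a field, a quadratic algebra with a PBW basis is Koszul by Priddy's theorem \cite{Pr}.

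Over $\Lambda$, the part of weight $j$ of the reduced bar complex of $Q$ is a finite complex of free modules of finite rank. It is exact in degrees less than $j$ over every residue field. By Nakayama's lemma and induction from the lowest degree, it is split exact in those degrees. It remains so after applying $\otimes_\Lambda\kk$.
\end{proof}

\section{Comparison with Korinman's relations}\label{sec_comparison}

This section is not used in the proofs. It checks that Definition \ref{def_relations} gives the relations of \cite[Section 2.3]{Ko}. We refer to the first arXiv version, and we index the rows of $M(\alpha)$ by the state at the target, as in the proofs given there. Write $\odot$ for the Kronecker product. By \eqref{eq_R}, if $\RR_{t\beta,s\alpha}=\RR^{\epsilon}$ then
\begin{equation}\label{eq_Wexpanded}
W(\alpha,\beta)_{ij,kl}=A^{\epsilon}M(\alpha)_{ij}M(\beta)_{kl}+A^{-\epsilon}C_{jk}\bigl(M(\alpha)C^{-1}M(\beta)\bigr)_{il}.
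\end{equation}

In cases (i)--(iv) of \cite{Ko}, no source lies on the same boundary arc as a target. Then $W(\alpha,\beta)=M(\alpha)\odot M(\beta)$, and \eqref{eq_exchange} reads
\[
M(\alpha)\odot M(\beta)=\RR_{t\alpha,t\beta}\,\bigl(M(\beta)\odot M(\alpha)\bigr)\,\RR_{s\alpha,s\beta}.
\]

In cases (v)--(vii), all ends except $s\alpha$ lie on one boundary arc. Multiply \eqref{eq_exchange} on the right by $\one\odot C$ and apply \eqref{eq_Wexpanded} to $W(\beta,\alpha)$. This gives
\[
M(\alpha)\odot M(\beta)C=\RR_{t\alpha,t\beta}\,\bigl(M(\beta)C\odot\one\bigr)\,\RR_{s\beta,t\alpha}\,\bigl(M(\alpha)\odot\one\bigr).
\]

In cases (viii)--(x), all four ends lie on one boundary arc. Multiply \eqref{eq_exchange} on the left by $\tau(C^{-1}\odot C^{-1})$, which commutes with $\RR$, and use \eqref{eq_Wexpanded}. This gives
\[
\bigl(\one\odot U(\alpha)\bigr)\RR_{s\alpha,t\beta}\bigl(\one\odot U(\beta)\bigr)
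=\RR_{t\alpha,t\beta}\bigl(\one\odot U(\beta)\bigr)\RR_{s\beta,t\alpha}\bigl(\one\odot U(\alpha)\bigr)\RR_{s\alpha,s\beta}.
\]

Inserting the order of the ends yields the formulas of \cite{Ko}, with one exception which appears to be a misprint. The formula printed for (v) is the one for $t\alpha$ preceding both ends of $\beta$. For the order stated in the text, $\RR$ and $\RR^{-1}$ must be interchanged.

Our $q$-determinant relations are $\det_qM(\alpha)=1$ in type $0$ and $\det_{q^2}U(\alpha)=1$ in type $+$. In type $-$ we use the identity $ad-q^{-2}bc=A^{-1}$ obtained in the proof of the $q$-determinant lemma of \cite{Ko}. Some coefficients in the expanded systems (Rc) and (Rd) there differ from \eqref{eq_table}, which is what the matrix relations give.

Finally, to reach one of the ten cases, \cite{Ko} may first reverse the orientation or the height order of an arc. This is an invertible linear substitution in the four generators of that arc, and it does not affect the theorem. For two distinct arcs, our proof used only that the exchange relations hold in $\Sk$ and allow the two arcs to be reordered, and the substitution preserves both properties. For one arc, \eqref{eq_inverse} and \eqref{eq_Wexpanded} show that the equations $Wv=\lambda v$ and ${}^tv\,W=\lambda\,{}^tv$ read $M(\alpha)CM(\alpha^{-1})=M(\alpha^{-1})CM(\alpha)=\lambda C$. This condition is symmetric in $\alpha$ and $\alpha^{-1}$.

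\section{Concluding remarks}

(1) The edges of a ciliated graph $(\Gamma,c)$ freely generate the groupoid of an open punctured surface. For this presentation, $\LL(\PP)$ is the quantum moduli algebra of lattice gauge field theory, in the form used in \cite[Section 4]{Ko}. So Theorem \ref{theorem1} gives the first isomorphism of \cite[Theorem 1.3]{Ko} over every ring. The second isomorphism, on coinvariants, is deduced there from the first and from the gluing exact sequence of \cite{CL,KQ}. We have not changed that deduction.

\vspace{2mm}
(2) It is pointed out in \cite[Section 5]{Ko} that the argument modulo $\hbar$ of \cite{BFK} does not obviously reach roots of unity. Step 3 reaches them because spanning is proved over $\mathbb Z[\omega^{\pm1}]$ itself. The classical limit is needed only for independence over that ring, and a basis survives every specialization.

\vspace{2mm}
(3) The method requires knowing in advance that the skein module is free. It therefore does not replace the theorem of L\^e and Sikora for $\SL_n$, where freeness is among the conclusions.

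\begin{thebibliography}{ACDHM}

\bibitem[ACDHM]{ACDHM} F.~Azad, Z.~Chen, M.~Dreyer, R.~Horowitz and H.-B.~Moon, \emph{Presentations of the Roger--Yang generalized skein algebra}, arXiv:2007.11160.

\bibitem[BFR]{BFR} S.~Baseilhac, M.~Faitg and P.~Roche, \emph{Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}, arXiv:2302.00396.

\bibitem[Bu]{Bu} D.~Bullock, \emph{Rings of $\SL_2(\mathbb C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997), 521--542.

\bibitem[BFK]{BFK} D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska, \emph{Topological interpretations of lattice gauge field theory}, Comm. Math. Phys. \textbf{198} (1998), 47--81.

\bibitem[CL]{CL} F.~Costantino and T.~T.~Q.~L\^e, \emph{Stated skein algebras of surfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 4063--4142.

\bibitem[Fa]{Fa} M.~Faitg, \emph{Holonomy and (stated) skein algebras in combinatorial quantization}, arXiv:2003.08992.

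\bibitem[Ko]{Ko} J.~Korinman, \emph{Finite presentations for stated skein algebras and lattice gauge field theory}, Algebr. Geom. Topol. \textbf{23} (2023), 1249--1302; arXiv:2012.03237.

\bibitem[KQ]{KQ} J.~Korinman and A.~Quesney, \emph{Classical shadows of stated skein representations at roots of unity}, arXiv:1905.03441.

\bibitem[Le]{Le} T.~T.~Q.~L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. \textbf{9} (2018), 591--632.

\bibitem[LS]{LS} T.~T.~Q.~L\^e and A.~S.~Sikora, \emph{Stated $\SL(n)$-skein modules and algebras}, arXiv:2201.00045.

\bibitem[LY]{LY} T.~T.~Q.~L\^e and T.~Yu, \emph{Quantum traces for $\SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[Pr]{Pr} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[Wa]{Wa} Z.~Wang, \emph{On stated $\SL(n)$-skein modules}, arXiv:2307.10288.

\end{thebibliography}

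\end{document}
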